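# Sustained and cumulative memory in data-dependent random dags

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a data-dependent memory-hard function, the $n$ nodes of a dag receive $w$-bit values from a random oracle, and $n$ further nodes each choose a random parent, which is revealed only when the previous value has been found. For every $\epsilon>0$, we show that there is such a function, of bounded indegree, for which any parallel algorithm either holds $\Omega(nw)$ bits during $\Omega(n)$ rounds or has cumulative memory at least $wn^{3-\epsilon}$. The best exponent known in the random oracle model was $5/2-\epsilon$. We also show that $\epsilon$ cannot be dropped for functions of this form.

**Keywords and phrases.** Random dag. Label process. Memory-hard function. Depth-robust graph. Parallel random oracle model. Proof of space.

**CR Categories:** F.1.3, F.2.2, G.2.2, G.3.

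**Mathematics Subject Classifications:** 60C05, 68Q17, 94A60.

## 1. Introduction.

Let $G$ be a dag on the nodes $1,\ldots,n$, in which every node has at most $\delta$ parents, all of smaller index, where $2\le\delta\le n$. Throughout, $n$ is a power of two and $w\ge10\log_2n$ is an integer. A *query* consists of an index in $\{1,\ldots,2n\}$ and at most $\delta$ *arguments* from $\{0,1\}^w$. The oracle $H$ gives each query an independent uniform answer in $\{0,1\}^w$. Finitely many other queries may be allowed as well; we give them index $0$ and no arguments. The *value* of a node $v$ with parents $u_1<\cdots<u_j$ is
$$X_v=H(\xi_v),\qquad \xi_v=(v,X_{u_1},\ldots,X_{u_j}).$$
We then append $n$ nodes with random parents. For $y\in\{0,1\}^w$, let $r(y)=1+(y\bmod n)$. Put $Y_0=X_n$ and
$$Y_i=H(\zeta_i),\qquad \zeta_i=\bigl(n+i,\,Y_{i-1},\,X_{r(Y_{i-1})}\bigr),\qquad 1\le i\le n.$$
The nodes $r(Y_i)$ are the *challenges*, and the task is to compute $Y_n$. This is the dynamization of $G$ studied by Blocki and Holman (2025) as a design for password hashing. The password is fixed and is left out of the notation.

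We work in the parallel random oracle model of Alwen and Serbinenko (2015). An algorithm starts in the empty state $\sigma_0$. In round $t$, it applies an arbitrary function, not depending on $H$, to $\sigma_{t-1}$, and obtains a string $\tau_t$ and a list $Q_t$ of queries. If the list is empty, it halts and outputs $\tau_t$. Otherwise, the new state $\sigma_t$ is $\tau_t$ followed by the answers. Thus
$$|\sigma_t|=|\tau_t|+w|Q_t|\ge w .$$
Randomized algorithms are covered by conditioning on their coins. The two parameters of interest are the *cumulative memory* and the *sustained memory*,
$$C=\sum_{t\ge1}|\sigma_t|,\qquad S(m)=\bigl|\{t\ge1:|\sigma_t|>m\}\bigr|.$$
The obvious algorithm keeps all the $X_v$, runs for $2n$ rounds, and has $C=O(wn^2)$. One would like every algorithm that avoids holding of the order of $nw$ bits for of the order of $n$ rounds to pay a much larger $C$.

We say that $G$ is *$(s,d)$-depth-robust* if deleting at most $s$ nodes always leaves a path with at least $d$ nodes. Schnitger (1983) proved that for every $\epsilon>0$ there are constants $c>0$ and $\delta$ such that $(cn,cn^{1-\epsilon})$-depth-robust dags of indegree at most $\delta$ exist for all large $n$.

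Our tool is a random ordering of runs, which we analyze in Lemma 1 by analogy with the label process of Devroye and Janson (2011). Along a path towards the root of a uniform random recursive dag, each step multiplies the label by a uniform random variable, up to rounding, so that a factor $n$ is used up in about $\log n$ steps. Here $G$ is fixed and arbitrary, and the ordering induces a similar process on it. We run the algorithm on all $n$ possible challenges, give each run a uniform label, and let each node inherit the smallest label among the runs that touch it. Except at nodes that the algorithm has in effect stored, a step to a parent either keeps the label or multiplies it by a factor that is stochastically at most uniform. After a few deletions, every path is therefore shared among $O(\log n)$ runs, and one of them must pay for a large part of it.

**The parameters $C$ and $S$.** In the dynamic pebbling game, where memory may only hold whole values, Blocki and Holman (2022) obtained linear sustained memory or else a penalty of $n^{3-\epsilon}$. Real algorithms can also store combinations of values, and pebbling bounds do not carry over to them in general (de Rezende et al., 2026; see also Marszalik, 2026). In the random oracle model, Blocki and Holman (2025) proved a penalty of $wn^{5/2-\epsilon}$, which to our knowledge is the best so far. We close the gap between the two models.

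**Theorem 1.** *Let $G$ be $(s,d)$-depth-robust, with $s\ge40$. For any algorithm, with probability at least $1-e^{-s/192}-3n^52^{-w}$, either the algorithm fails to output $Y_n$, or*
$$S(sw/8)\ge\frac n2,\qquad\text{or}\qquad C\ge10^{-9}\,\frac{w\,s^4d^2}{\delta^2n^3\log^2(4n)}.$$

Schnitger's graphs, taken with $\epsilon/3$ in place of $\epsilon$, give the following.

**Corollary 1.** *For every $\epsilon>0$ there are $\gamma>0$ and dags of bounded indegree such that, with probability $1-o(1)$, any algorithm fails to output $Y_n$, or has $S(\gamma nw)\ge n/2$, or has $C\ge wn^{3-\epsilon}$.*

No bound on the number of queries is assumed, and depth-robustness is the only property of $G$ that is used. In particular, the result applies to the function DEGSample of Blocki and Holman (2025), whose static graph is built from Schnitger's.

**The parameter $C(a,c)$.** Theorem 1 rests on a bound for one challenge. A *responder* is an algorithm started in the state $\sigma_0=(a,c)$. Here $a$ is an advice string, which may depend on $H$ in any way, and $c$ is a node of $G$, written in $\log_2n$ bits. Its cost is
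$$C(a,c)=|\sigma_1|+\cdots+|\sigma_t|,$$
where $t$ is the first round in which $X_c$ is an argument of a query. If there is no such round, the cost is infinite. A responder that outputs $X_c$ can put it into one more query, at an extra cost of $w$.

This is the basic problem behind graph-based proofs of space (Dziembowski, Faust, Kolmogorov and Pietrzak, 2015). Alwen, Chen, Pietrzak, Reyzin and Tessaro (2017), for the path, and Pietrzak (2019), for depth-robust graphs, bounded the number of rounds from below. Their argument does not control the memory used during those rounds.

**Theorem 2.** *Let $G$ be $(s,d)$-depth-robust, let $M\ge0$ and $0<g\le n$, and put*
$$k=\frac{M+w}{w-5\log_2n},\qquad \Lambda=\frac{w\,g^3d^2}{1024\,\delta^2n^3\log^2(4n)}.$$
*For any responder, the following holds with probability at least $1-2^{3-w}$: for every $a$ with $|a|\le M$, at least $s-2g-k$ nodes $c$ have $C(a,c)>\Lambda$.*

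Alwen, Blocki and Pietrzak (2018) showed that for every $\alpha>0$ there are dags with $\delta=O(\log n)$ that are $(s,d)$-depth-robust whenever $s+d\le(1-\alpha)n$. Use them with $\alpha/5$ in place of $\alpha$, and take $d=\lfloor\alpha n/5\rfloor$, $s=\lfloor(1-2\alpha/5)n\rfloor$ and $g=\alpha n/10$.

**Corollary 2.** *Fix $\alpha,\beta\in(0,1)$, and let $w/\log n\to\infty$. There are dags of indegree $O(\log n)$ such that, for any responder, with probability $1-o(1)$, every advice of at most $\beta nw$ bits leaves at least $(1-\beta-\alpha)n$ challenges of cost $\Omega(wn^2/\log^4n)$.*

This is optimal up to $\alpha$ and the logarithms: one can store $\beta n$ values, and recompute any other at cost $O(wn^2)$.

**The exponent.** Blocki and Holman (2022) observed that a pebbling strategy of Lengauer and Tarjan (1982) achieves $S(\gamma nw)=0$ and $C=O(wn^3)$, for any fixed $\gamma>0$. One can always do polynomially better, so the $\epsilon$ in Corollary 1 is needed.

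**Theorem 3.** *For every $\delta\ge2$ and $\gamma\in(0,1)$ there is an $\epsilon>0$ such that, for all large $n$ and every $G$ of indegree at most $\delta$, some algorithm computes $Y_n$ with $S(\gamma nw)=0$ and $C=O(wn^{3-\epsilon})$.*

The table lists the bounds on $C/w$ for bounded indegree, when linear memory is not sustained.

| | Earlier work | This paper |
|---|---|---|
| Lower bound, pebbling | $n^{3-\epsilon}$ | |
| Lower bound, random oracle | $n^{5/2-\epsilon}$ | $n^{3-\epsilon}$, with $\gamma=\gamma(\epsilon)$ |
| Upper bound | $n^3$ | $n^{3-\epsilon}$, with $\epsilon=\epsilon(\gamma,\delta)$ |

## 2. The cost $C(a,c)$ of one challenge.

We prove Theorem 2 by showing that too many cheap challenges would allow us to destroy all paths with $d$ nodes by deleting at most $s$ nodes. Put
$$K=8\delta\,\frac ng\,\log(4n),\qquad\text{so that}\qquad \Lambda=\frac{wgd^2}{16nK^2}.\tag{1}$$

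We begin with the label process. Let $R_c\subseteq T_c$, $1\le c\le n$, be sets of nodes such that all parents of nodes of $R_c$ lie in $T_c$, and let $T=\bigcup_cT_c$. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$. The *label* of $v\in T$ is
$$\lambda(v)=\min\{U_c:v\in T_c\},$$
and the index $o(v)$ attaining the minimum is the *owner* of $v$. Define
$$Z=\{v\in T:v\notin R_{o(v)}\}.$$

**Lemma 1.** *With probability at least $1/2$, there is a set $W$ of at most $g$ nodes such that every path in $T\setminus(Z\cup W)$ splits into at most $K$ subpaths, on each of which the owner is constant.*

**Proof.** Let $\eta=g/(4\delta n)$. Call an edge from $u$ to $v$, both in $T$, *slow* if
$$e^{-\eta}\lambda(v)<\lambda(u)<\lambda(v).$$
Fix such a pair $u,v$, and condition on the $U_c$ with $v\in T_c$. This determines $\lambda(v)=\ell$. The inequality $\lambda(u)<\ell$ holds exactly when some $U_c$ with $u\in T_c$ and $v\notin T_c$ falls below $\ell$. Given the nonempty set of such indices, their $U_c$ are independent and uniform on $[0,\ell]$. So $\lambda(u)$ is then stochastically at most $\ell U$, with $U$ uniform on $[0,1]$. Hence the edge is slow with probability at most
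$$\mathbb P\{U>e^{-\eta}\}\le\eta .$$

The expected number of slow edges is at most $\delta n\eta=g/4$. By Markov's inequality, there are more than $g$ of them with probability at most $1/4$. Also, $\mathbb P\{\min_cU_c<1/(4n)\}\le1/4$. Assume that neither event occurs and that the $U_c$ are distinct. Let $W$ consist of the heads of the slow edges.

Consider an edge from $u$ to $v$ in $T\setminus(Z\cup W)$. Since $v\in R_{o(v)}$, we have $u\in T_{o(v)}$, and so $\lambda(u)\le\lambda(v)$. The edge is not slow, so either the two owners agree or $\lambda(u)\le e^{-\eta}\lambda(v)$. All labels lie in $[1/(4n),1]$. Thus the owner changes at most $\log(4n)/\eta$ times along a path, and $1+\log(4n)/\eta\le K$. $\square$

Next, consider a deterministic procedure that asks its queries one at a time. It *guesses* the node $v$ if $X_v$ is an argument of some query and $\xi_v$ is not among the queries asked before that one.

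**Lemma 2.** *A procedure that asks at most $n^3$ queries guesses $j$ or more nodes with probability at most $(n^52^{-w})^j$, for every real $j\ge0$.*

**Proof.** We may assume that $j$ is an integer. Generate $H$ as follows. Take a uniform oracle $H_0$ and independent uniform words $X_1,\ldots,X_n$, and for $v=1,\ldots,n$ in turn overwrite the answer at $\xi_v$ by $X_v$. Each step resamples the answer to a query of index $v$, chosen by looking only at answers to queries of smaller index. So the result is a uniform oracle, and its node values are the $X_v$.

If $j$ or more nodes are guessed, choose a set $J$ of $j$ of them. For each $v\in J$, record the query number and the argument position at which $X_v$ first appears. There are at most $(n\cdot n^3\cdot\delta)^j\le n^{5j}$ possible records.

Fix a record. We simulate the procedure using only $H_0$ and the $X_u$ with $u\notin J$. At each query, first read off the values that the record places in it. If the query has index $v\le n$, the values of $v$ and of its parents are known, and the query equals $\xi_v$, then answer $X_v$. Otherwise answer according to $H_0$.

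Suppose that the record is the true one. When $\xi_v$ is asked, the value of every parent in $J$ is known, because it appears in this query. If $v\in J$, then $X_v$ is known too, because $v$ is guessed. By induction, the simulation is faithful, and it reads off $(X_v)_{v\in J}$ correctly. But the simulation is independent of these $j$ words. So a fixed record is the true one with probability at most $2^{-wj}$. $\square$

Fix the responder. The *run from $\sigma$* is its execution from the state $\sigma$, continued for as long as the total length of the new states stays at most $\Lambda$. The length of a state is known before its queries are asked, so the run is a procedure with at most $\Lambda/w\le n^2$ queries. Within a round, we agree to ask the queries in order of decreasing index.

Call $H$ *tame* if, for every string $\sigma$ with $|\sigma|\ge w$, the run from $\sigma$ guesses at most $4|\sigma|/w$ nodes. As $n^52^{-w}\le2^{-w/2}$, Lemma 2 gives
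$$\mathbb P\{H\text{ is not tame}\}\le\sum_{m\ge w}2^m2^{-2m}=2^{1-w}.\tag{2}$$

A run *touches* $v$ if it asks $\xi_v$ or uses $X_v$ as an argument. It *computes* $v$ if it touches $v$ but does not guess it. A run that computes $v$ asks $\xi_v$, and therefore touches all parents of $v$.

**Lemma 3.** *Let $H$ be tame, let $R$ be the set of nodes computed by a run, and let $h\ge1$ be an integer. There is a set $D$ of at most $4\Lambda/(wh)$ nodes such that no path in $R\setminus D$ has more than $h$ nodes.*

**Proof.** Let $\sigma_1,\sigma_2,\ldots$ be the new states of the run, and let $P_t$ be the set of nodes guessed by the run from $\sigma_t$. That run contains all the later rounds of the original one. By tameness, $\sum_t|P_t|\le4\Lambda/w$. So for some residue $\rho$ modulo $h$, the set
$$D=\bigcup_{t\equiv\rho\ (\mathrm{mod}\ h)}P_t$$
has at most $4\Lambda/(wh)$ elements.

Let $v_0,\ldots,v_h$ be a path in $R$, and let $t_h$ be a round in which $\xi_{v_h}$ is asked. Suppose that $\xi_{v_{j+1}}$ is asked in round $t_{j+1}$. It has $X_{v_j}$ as an argument, and $v_j$ is not guessed, so $\xi_{v_j}$ was asked before it. By our ordering convention, this happened in an earlier round. Let $t_j$ be the last round before $t_{j+1}$ in which $\xi_{v_j}$ is asked. Then $v_j\in P_t$ for $t_j\le t<t_{j+1}$.

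Thus the path meets $P_t$ for all $t_0\le t<t_h$. These are at least $h$ consecutive integers, so the path meets $D$. $\square$

**Proof of Theorem 2.** If $d<2K$, then $\Lambda<w$ by (1), and every challenge costs more than $\Lambda$. So assume that $d\ge2K$, and put $h=\lceil d/K\rceil-1$. Then
$$h\ge\frac d{2K}\ge1,\qquad Kh<d .$$

Let $B$ be the event that $H$ is tame and that, for some $a$ with $|a|\le M$, fewer than $s-2g-k$ nodes have $C(a,c)>\Lambda$. Fix $H\in B$ and such an $a$. Let $T_c$ and $R_c$ be the sets of nodes touched and computed by the run from $(a,c)$. If $C(a,c)\le\Lambda$, then $c\in T_c$. So fewer than $s-2g-k$ nodes lie outside $T$.

Draw $U_1,\ldots,U_n$ independently of $H$, and suppose that the event of Lemma 1 occurs. We claim that
$$|Z|>k.\tag{3}$$
The sets
$$F_c=\{v\in T\setminus Z:o(v)=c\}$$
are disjoint, and $F_c\subseteq R_c$. At most $n/h$ of them have more than $h$ elements. For each of those, take the set $D_c$ given by Lemma 3 for $R_c$. By (1), these sets together contain at most
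$$\frac nh\cdot\frac{4\Lambda}{wh}\le\frac{16nK^2\Lambda}{wd^2}=g$$
nodes.

Now delete the complement of $T$, the sets $Z$ and $W$, and the $D_c$. A remaining path splits into at most $K$ subpaths, each inside one $F_c$. Each subpath has at most $h$ nodes, either because $|F_c|\le h$ or by the choice of $D_c$. So no path with $d$ nodes remains, and we must have deleted more than $s$ nodes. On the other hand, we deleted fewer than $(s-2g-k)+|Z|+2g$. This proves (3).

Let $\Gamma(a,U)$ be the procedure that performs the runs from $(a,1),\ldots,(a,n)$ one after another, in order of increasing $U_c$. It asks at most $n^3$ queries. A node $v\in Z$ is guessed by the run of its owner, and no earlier run touches it. Hence $\Gamma(a,U)$ guesses every node of $Z$.

We have shown that, for each $H\in B$, with probability at least $1/2$ over $U$, some $\Gamma(a,U)$ with $|a|\le M$ guesses more than $k$ nodes. Now fix $U$ instead, and apply Lemma 2 to each of the fewer than $2^{M+1}$ strings $a$. This yields
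$$\tfrac12\,\mathbb P\{B\}\le2^{M+1}(n^52^{-w})^k=2^{1-w}.$$
Together with (2), this proves the theorem. $\square$

## 3. The cumulative memory $C$.

In this section we prove Theorem 1. Fix an algorithm $A$. We first turn it into a responder, and then reveal the challenges one at a time.

Write a word $y$ as $(z,c)$, where the last $\log_2n$ bits name the node $c=r(y)$. The advice of the responder consists of a flag bit, a query $\zeta$ with two arguments and index above $n$, a string $z$, and a state $\pi$ of $A$. This takes at most $|\pi|+4w$ bits. On challenge $c$, the responder simulates $A$ from $\pi$ and asks the same queries, but replaces every answer to $\zeta$ by $y=(z,c)$.

To do this, it retains a flag bit, $\zeta$ and $y$, in at most $4w$ bits. It also retains $\tau_t$, and one bit per query telling whether that query is $\zeta$; these two strings are made self-delimiting by doubling their bits. Since $|\sigma_t|\ge w$, each state of the responder is at most $10$ times as long as the corresponding state of $A$.

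Apply Theorem 2 with $g=s/6$ and $M=sw/8+4w$. Then $k\le s/4+10\le s/2$, so $s-2g-k\ge g$. Call an oracle *good* if the conclusion of that theorem holds for it.

Let $H^{(0)}$ be a uniform oracle, and let $Y_1,\ldots,Y_n$ be independent uniform words, independent of $H^{(0)}$. The $X_v$ are computed from $H^{(0)}$, and the $\zeta_i$ are formed as in Section 1. Let $H^{(i)}$ be $H^{(i-1)}$ with the answer at $\zeta_i$ overwritten by $Y_i$. As in the proof of Lemma 2, every $H^{(i)}$ is uniform. All these oracles have the same node values, and we may take $H=H^{(n)}$. Put
$$\mathcal F_i=\sigma\bigl(H^{(0)},Y_1,\ldots,Y_i\bigr).$$

Let $E_i$ be the execution of $A$ with oracle $H^{(i)}$, stopped without output before any round that would bring the number of queries above $n^3$. It is $\mathcal F_i$-measurable. If $E_n$ is stopped, then $C>wn^3$ and there is nothing to prove.

Let $N$ be the event that all the $H^{(i-1)}$, $1\le i\le n$, are good, and that no $Y_i$ occurs as an argument or as the output in $E_{i-1}$. Since $Y_i$ is independent of $\mathcal F_{i-1}$,
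$$\mathbb P\{N^c\}\le n2^{3-w}+n(\delta n^3+1)2^{-w}\le3n^52^{-w}.\tag{4}$$

Let $t_i$ be the first round of $E_{i-1}$ in which $\zeta_i$ is asked, if there is one, and let $\pi_i$ be the state just before that round. Both are $\mathcal F_{i-1}$-measurable. The executions $E_{i-1}$ and $E_i$ agree until the answers of round $t_i$ are returned. If $t_i$ does not exist, they agree throughout.

Suppose that $N$ holds and that $E_n$ outputs $Y_n$. As $E_{n-1}$ does not, $t_n$ exists. Assume inductively that $t_{i+1}$ exists, where $i\ge1$. In that round, $E_i$ uses $Y_i$ as an argument, which $E_{i-1}$ never does. So $t_i$ exists and $t_i<t_{i+1}$. We conclude that
$$t_1<t_2<\cdots<t_n,\tag{5}$$
and that $E_i$ agrees with the true execution $E_n$ until the answers of round $t_{i+1}$ are returned.

For $1\le i\le n-1$, let $I_i$ be the indicator of the event that $H^{(i-1)}$ is good, $t_i$ exists, and $|\pi_i|\le sw/8$. It is $\mathcal F_{i-1}$-measurable. Write $Y_i=(z_i,c_i)$, and let $a_i$ be the advice formed from $\zeta_i$, $z_i$ and $\pi_i$. Let $J_i$ be the indicator of the event that $I_i=1$ and that $C(a_i,c_i)>\Lambda$ for the oracle $H^{(i-1)}$. It is $\mathcal F_i$-measurable.

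Given $\mathcal F_{i-1}$ and $z_i$, the node $c_i$ is uniform. Thus, with $p=g/n$,
$$\mathbb E\{J_i\mid\mathcal F_{i-1}\}\ge pI_i .$$
Since $1-1/e>5/8$, it follows that $\mathbb E\{e^{-J_i}\mid\mathcal F_{i-1}\}\le e^{-5pI_i/8}$. Therefore
$$\mathbb E\exp\Bigl(\tfrac58\,p\sum_iI_i-\sum_iJ_i\Bigr)\le1,$$
and Markov's inequality gives
$$\mathbb P\Bigl\{\sum_iI_i\ge\frac n4,\ \sum_iJ_i<\frac g8\Bigr\}\le e^{g/8-5g/32}=e^{-s/192}.\tag{6}$$

Assume now that $N$ holds, that the event in (6) does not occur, that $E_n$ outputs $Y_n$, and that $S(sw/8)<n/2$. By (5), the $\pi_i$ are states of the true execution at distinct times. So $\sum_iI_i\ge n-1-n/2\ge n/4$, and hence $\sum_iJ_i\ge g/8$.

With oracle $H^{(i-1)}$, advice $a_i$ and challenge $c_i$, the responder reproduces the rounds $t_i,\ldots,t_{i+1}$ of $E_i$. The states in these rounds have the same lengths as in the true execution. In round $t_{i+1}$ the query $\zeta_{i+1}$ is asked, and it has $X_{c_i}$ as an argument. So $J_i=1$ implies
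$$10\sum_{t=t_i}^{t_{i+1}}|\sigma_t|\ge C(a_i,c_i)>\Lambda .$$
Each round lies in at most two of these intervals. Hence
$$C\ge\frac12\cdot\frac g8\cdot\frac\Lambda{10}=\frac{w\,s^4d^2}{160\cdot6^4\cdot1024\;\delta^2n^3\log^2(4n)}.$$
The numerical factor in the denominator is less than $10^9$. With (4) and (6), this proves Theorem 1. $\square$

## 4. An algorithm with little memory.

To prove Theorem 3, we apply the depth reduction of Valiant (1977) at two scales. Fix integers $k\ge4\delta/\gamma$ and $j$ with $(\delta+1)2^{-j}\le\gamma/4$. Let $n=2^b$, and represent node $v$ by the $b$ binary digits of $v-1$. The first $jk$ digits are *high* and the others are *low*. The *class* of an edge is the most significant digit in which its endpoints differ.

Choose the $j$ high classes and the $\lfloor(b-jk)/k\rfloor$ low classes with the fewest edges. Together they contain at most $\delta n/k\le\gamma n/4$ edges. Let $V$ be the set of tails of these edges, and call all other edges *active*. Along an active edge, the number formed by the unchosen digits strictly increases.

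The high digits cut the nodes into $m=2^{jk}$ blocks of equal size. Two facts follow.

(i) A sequence of distinct blocks, each joined to the next by an active edge, has at most $m2^{-j}$ members.

(ii) A path of active edges inside one block has at most $2n^{1-1/k}$ nodes.

Suppose that the values of the nodes of $V$ are stored. A block is evaluated as follows. For each earlier block that sends it an active edge, evaluate that block recursively, copy the values needed, and discard the others. Then compute the values of the present block in parallel, which by (ii) takes at most $2n^{1-1/k}$ rounds.

Each level of the recursion holds at most $(\delta+1)n/m$ values. By (i), all levels together hold at most $\gamma n/4$. Different calls correspond to different decreasing sequences of blocks, so there are at most $2^m$ calls.

To obtain the values on $V$ in the first place, treat the blocks in increasing order by the same procedure. This time, compute the outermost block one node per round, and record values on $V$ as they appear. Every stored value is then available when it is needed. This pass takes $O(n)$ rounds and also yields $Y_0=X_n$.

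Each challenge is now met by evaluating its block. The graph is built into the algorithm, so the bookkeeping consists of $i$, $Y_i$ and a counter, in $O(w)$ bits. No state exceeds $\gamma nw/2+O(w)\le\gamma nw$ bits, and there are $O(n^{2-1/k})$ rounds. Theorem 3 follows with $\epsilon=1/k$. $\square$

## 5. Bibliographic remarks and possible extensions.

Memory-hard functions go back to Percival (2009). Cumulative memory was introduced by Alwen and Serbinenko (2015), and sustained memory by Alwen, Blocki and Pietrzak (2018). A general strategy of Hopcroft, Paul and Valiant (1977) pebbles every dag of bounded indegree with $O(n/\log n)$ pebbles. Linear sustained memory therefore cannot be forced outright, which is why one asks for a trade-off. The difficulty caused by stored combinations of values was identified by Alwen, Chen, Kamath, Kolmogorov, Pietrzak and Tessaro (2016).

Several ingredients above are adaptations of known arguments. Lemma 2 is a form of the prediction argument of Dziembowski, Kazana and Wichs (2011) and Alwen and Serbinenko (2015). The averaging over residue classes in Lemma 3 is from Alwen, Blocki and Pietrzak (2017). Running an algorithm on all challenges from one state is an idea of Alwen, Chen, Pietrzak, Reyzin and Tessaro (2017), who advance the runs together, round by round. Section 4 combines Valiant's lemma with recursive recomputation in the manner of Hopcroft, Paul and Valiant.

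What is new here is to perform the runs one after another in random order, and to control the result by the induced labels. Assigning each object the smallest of some random labels is a familiar device in other settings. It was used by Broder (1997) and Cohen (1997) to estimate overlaps and sizes of sets, and related random partitions of graphs appear in Călinescu, Karloff and Rabani (2001) and Miller, Peng and Xu (2013).

Our theorems do not give a general reduction from the random oracle model to dynamic pebbling. They also lose powers of $s/n$, so they say little about graphs that are depth-robust only for $s$ polynomially smaller than $n$. One may ask whether the logarithms in Corollary 2 can be removed. It would also be interesting to extend Theorem 1 to functions in which every node, from the first one on, has a data-dependent parent.
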